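\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsfonts,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\overline{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[Julia sets in three dimensions are arcs, discs, spheres or fractals]
{Julia sets of polynomial type in three dimensions are arcs, discs, spheres or fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

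\begin{abstract}
By a theorem of Zdunik, a connected Julia set of a complex polynomial is a circle, a segment, or a set of Hausdorff dimension greater than one. We prove an analogue in three dimensions. If a non-injective uniformly quasiregular mapping of $S^3$ has an attracting cycle, as it does when it is of polynomial type, then its Julia set is an arc, a disc or a sphere, or else has Hausdorff dimension strictly greater than its topological dimension. We also show that, for every non-injective uniformly quasiregular mapping of $S^n$, a Julia set containing a continuum is an arc, a Jordan curve, or a set of Hausdorff dimension greater than one. No expansion on the Julia set and no condition on the branch set are assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

The Hausdorff dimension $\dim_H E$ of a set is never smaller than its topological dimension $\dim_T E$, and Mandelbrot called $E$ a fractal when the inequality is strict. The invariant sets of conformal dynamics tend to be fractals unless they are as simple as possible. The first result of this kind is Bowen's theorem \cite{Bo} on quasi-Fuchsian groups, later extended by Bishop and Jones \cite{BJ} to finitely generated Kleinian groups.

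In complex dynamics, Zdunik \cite{Z} proved that a connected polynomial Julia set is a circle or a segment, or has dimension greater than one. Przytycki and Zdunik \cite{PZ} treated polynomial Julia sets that merely contain a continuum. Hamilton \cite{Ha} dealt with rational maps whose Julia set is a Jordan curve, and very recently Gao and Xu \cite{GX} obtained the dichotomy for all connected Julia sets of rational maps.

In higher dimensions, there are rigidity theorems for the equality $\dim_H=\dim_T$ due to Mayer and Urba\'nski \cite{MU} for conformal iterated function systems and to Kapovich \cite{Ka} for geometrically finite groups; see also \cite{DSU}. Park and Wu \cite{PW}, building on \cite{Az,BT}, showed that quasi-self-similar continua containing a tripod have dimension greater than one. This applies to quasisymmetric images of semi-hyperbolic Julia sets. The results in this paragraph all rest on some form of expansion.

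The counterparts of rational maps on $S^n=\R^n\cup\{\infty\}$ are the uniformly quasiregular mappings of Iwaniec and Martin \cite{IM}. Fletcher and Nicks \cite{FN} proved that their Julia sets are uniformly perfect, and so have positive Hausdorff dimension. Thus a Julia set of topological dimension zero is always a fractal. Nicks and Rose \cite{NR} showed that such a set can have any Hausdorff dimension in $(0,n)$. In this article we take up Julia sets of topological dimension one and two.

\subsection{Statement of results}

A uniformly quasiregular mapping $f:\R^n\to\R^n$ is of polynomial type if $f(x)\to\infty$ as $x\to\infty$. If such a mapping is not injective, then it extends to $S^n$ with an attracting fixed point at infinity \cite{HMM}. Our main theorem therefore covers all of these mappings when $n=3$.

\begin{theorem}\label{main}
Let $f:S^3\to S^3$ be a non-injective uniformly quasiregular mapping with an attracting cycle. Then either
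\[
\dim_H J(f)>\dim_T J(f),
\]
or $J(f)$ is homeomorphic to a closed interval, a closed disc or the $2$-sphere.
\end{theorem}

The next two results hold in all dimensions. The first needs no assumption on the dynamics.

\begin{theorem}\label{thm1}
Let $n\ge2$ and let $f:S^n\to S^n$ be a non-injective uniformly quasiregular mapping. Then $J(f)$ is totally disconnected, or is an arc or a Jordan curve, or satisfies $\dim_H J(f)>1$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $n\ge3$ and let $f:S^n\to S^n$ be a non-injective uniformly quasiregular mapping with an attracting cycle. If $\dim_T J(f)\ge2$, then either $\dim_H J(f)>2$ or $J(f)$ is a compact surface. If $J(f)$ is a compact surface, then it is a disc or a sphere when $n=3$, and a disc or a projective plane when $n\ge4$.
\end{theorem}

All three theorems come from the following dichotomy.

\begin{theorem}\label{dich}
Let $f:S^n\to S^n$ be non-injective and uniformly $K$-quasiregular, with $J(f)\ne S^n$ and $\dim_T J(f)\ge k$. Suppose either that $k=1$, or that $k=2$, $n\ge3$ and $f$ has an attracting cycle. Then at least one of the following holds.
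\begin{enumerate}
\item[(i)] There exists $t>k$ such that $\dim_H(J(f)\cap W)\ge t$ for every open set $W$ that meets $J(f)$.
\item[(ii)] There exist a ball $B\subset\R^n$ and a $K$-quasiregular mapping $\Psi:B\to S^n$ such that $D=\Psi^{-1}(J(f))$ is the intersection of $B$ with a $k$-plane through its centre, and $\Psi(D)=J(f)$.
\end{enumerate}
\end{theorem}

The proof works with conical balls, which are small balls that some iterate takes to a definite size in a controlled way. Such balls are produced by a rescaling argument in the manner of Zalcman \cite{Za}. Without expansion they may be rare, and the difficulty is to find enough of them. Our starting point is the mechanism behind the uniform perfectness theorem of \cite{FN}, which we restate as a property of escape times. We deduce that from any point of the Julia set there starts a chain of conical balls whose escape times strictly decrease. For $k=1$ the length of these chains is all that matters. For $k=2$ we must also count the balls in a chain, and the argument closes because the harmonic series diverges. The use of projection theorems in dimension rigidity goes back at least to \cite{MU}, and the idea of gaining dimension from an ``antenna'' at each scale is taken from \cite{Az,BT}.

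\begin{remarks}
\mbox{}
\begin{enumerate}
\item Each of the three exceptions in Theorem~\ref{main} occurs with $\dim_H J(f)=\dim_T J(f)$. Round spheres and flat discs are the Julia sets of Mayer's power and Chebyshev mappings \cite{M1,M2}, and Fletcher and Martin \cite{FM} have realised a line segment.
\item The hypotheses are preserved by quasiconformal conjugation, so the strict inequalities hold for every quasiconformal image of $J(f)$. For the same reason, one cannot conclude that the exceptional Julia sets are round or flat.
\item It is asked in \cite{FM} whether a Jordan curve can be a Julia set when $n\ge3$. We show in Corollary~\ref{curve} that such a curve would have Hausdorff dimension greater than one.
\item We do not know whether the attracting cycle is needed in Theorems~\ref{main} and~\ref{thm2}. Our method also stops at $k=2$, since for larger $k$ the harmonic series is replaced by the convergent series $\sum l^{1-k}$.
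\end{enumerate}
\end{remarks}

Section~2 collects the known results that we use. Section~3 introduces escape times and conical balls, and Theorem~\ref{dich} is proved in Section~4. In Section~5 we study alternative (ii) and deduce Theorems~\ref{main}, \ref{thm1} and~\ref{thm2}.

\section{Preliminaries}

We write $B(x,r)$ and $\cB(x,r)$ for open and closed Euclidean balls. If $B$ is a ball, then $r(B)$ is its radius and $cB$ is the concentric ball of radius $cr(B)$. Distances and diameters are Euclidean, and $\cH^k$ is $k$-dimensional Hausdorff measure.

\subsection{Quasiregular mappings}

Our reference is Rickman's book \cite{R}. A continuous mapping $g$ of a domain in $\R^n$ is $K$-quasiregular if it belongs to $W^{1,n}_{\mathrm{loc}}$ and satisfies
\[
K^{-1}\max_{|h|=1}|g'(x)h|^n\le J_g(x)\le K\min_{|h|=1}|g'(x)h|^n
\]
almost everywhere. The definition extends to $S^n$ by means of M\"obius charts. A non-constant quasiregular mapping is open, discrete and sense-preserving, and a locally uniform limit of $K$-quasiregular mappings is $K$-quasiregular.

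If $g_l\to g$ locally uniformly and $g$ is non-constant and quasiregular, then by degree theory every point $x$ is a limit of points $x_l$ with $g_l(x_l)=g(x)$. We call this Hurwitz's theorem. We also need the following case of the quasiregular Montel theorem.

\begin{theorem}[Miniowitz \cite{Mi}]\label{montel}
A family of $K$-quasiregular mappings from a domain into $S^n$, all of which omit the same infinite set, is normal. In particular, it is equicontinuous in the chordal metric at each point.
\end{theorem}

\subsection{Iteration of quasiregular mappings}

A mapping $f:S^n\to S^n$ is uniformly $K$-quasiregular if each iterate $f^j$ is $K$-quasiregular. The Fatou set $F(f)$ is the largest open set on which the iterates form a normal family, and $J(f)$ is its complement. When $f$ is non-constant and not injective, which we assume throughout, $J(f)$ is infinite, compact and completely invariant.

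\begin{lemma}[{see \cite[Proposition 3.2]{HMM}}]\label{blowup}
If $W$ is an open set meeting $J(f)$, then $\bigcup_j f^j(W)$ omits only finitely many points of $S^n$, and $J(f)\subset f^j(W)$ for some $j$.
\end{lemma}

It follows that $J(f)$ has empty interior unless it is all of $S^n$. A periodic orbit is an attracting cycle if it has a neighbourhood on which the distance from $f^j(x)$ to the orbit tends to zero uniformly. The points whose orbits tend to the cycle form an open subset of $F(f)$, called its basin.

\subsection{Dimension and projections}

A compact set has topological dimension zero exactly when it is non-empty and totally disconnected. A subset of $\R^k$ has topological dimension $k$ exactly when it has an interior point \cite[Theorem IV.3]{HW}. A continuous open surjection with discrete fibres between separable metric spaces does not raise topological dimension \cite[Section 1.12]{E}.

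We use the basic covering lemma in the following form \cite[Theorem 1.2]{He}.

\begin{lemma}\label{cover}
Every family of closed balls of bounded radii in $\R^n$ has a countable disjoint subfamily $\{B_i\}$ such that each ball $B$ of the family meets some $B_i$ with $r(B)\le 2r(B_i)$.
\end{lemma}

Fix $1\le k<n$. Each affine $(n-k)$-plane has the form $\pi_L^{-1}(a)$, where $L$ is a $k$-dimensional subspace, $\pi_L$ is the orthogonal projection onto $L$, and $a\in L$. Let $\lambda$ be the isometry-invariant measure on these planes given by Lebesgue measure in $a$ and the invariant probability measure in $L$. The planes that meet a ball of radius $r$ have $\lambda$-measure $c_kr^k$. The phrase ``almost every plane'' refers to $\lambda$.

\begin{theorem}[Besicovitch--Federer, see {\cite[Theorems 15.21 and 18.1]{Ma}}]\label{BF}
Let $E\subset\R^n$ be compact with $\cH^k(E)<\infty$. If $\cH^k(E\cap\Gamma)=0$ for every $k$-dimensional $C^1$ submanifold $\Gamma$, then almost every $(n-k)$-plane misses $E$.
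\end{theorem}

The next lemma is due to Federer \cite{F}, and its proof is short.

\begin{lemma}\label{fed}
If $E\subset\R^n$ and $\dim_T E\ge k$, then the $(n-k)$-planes that meet $E$ do not form a $\lambda$-null set.
\end{lemma}

\begin{proof}
Otherwise, for almost every rigid motion $g$, the set $g(E)$ misses the countably many planes obtained by giving rational values to $k$ of the coordinates. Then $g(E)$ consists of points with at most $k-1$ rational coordinates. The set of all such points has topological dimension $k-1$; see \cite[Chapter IV]{HW}.
\end{proof}

\section{Escape times and conical balls}

In this section and the next, $f$ is uniformly $K$-quasiregular and $J=J(f)\ne S^n$. After conjugating by a M\"obius transformation we have $\infty\in F(f)$. If $f$ has an attracting cycle, we take $\infty$ to lie on it. Fix $R>0$ so large that the closure of
\[
V=\{x:|x|>R\}\cup\{\infty\}
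\]
lies in $F(f)$, and in the basin of the cycle when there is one. Thus $J\subset B(0,R)$.

\subsection{Escape times}

We need to handle rescaled iterates and their limits together.

\begin{definition}
A non-constant mapping $\Phi:B(0,2)\to S^n$ is \emph{admissible} if $\Phi_j=f^j\circ\Phi$ is $K$-quasiregular for every $j\ge0$. For such $\Phi$ we put $X=X_\Phi=\Phi^{-1}(J)$, and define the \emph{escape times}
\[
\tau(z)=\min\{j\ge0:\Phi_j(z)\in V\},\qquad \tau(A)=\min_{z\in A}\tau(z),
\]
for $z\in B(0,2)$ and $A\subset B(0,2)$. The minimum of the empty set is $\infty$.
\end{definition}

We have $X=\Phi_j^{-1}(J)$ for every $j$, and $\tau=\infty$ on $X$. Each set $\{\tau\le j\}$ is open, and its closure in $B(0,2)$ is disjoint from $X$. If $W$ is open and meets $X$, then $\tau(W)<\infty$ by Lemma~\ref{blowup}. The same lemma shows that some $\Phi_j$ maps $X\cap W$ onto $J$. This restriction is open and has discrete fibres, so
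\begin{equation}\label{dimX}
\dim_T(X\cap W)\ge\dim_T J.
\end{equation}

The constants in the next three lemmas do not depend on $\Phi$. The first lemma is a form of the argument in \cite{FN}.

\begin{lemma}\label{theta}
There exists $\theta\in(0,1)$ with the following property. If $\Phi$ is admissible, $x\in X$, $B(x,r/\theta)\subset B(0,2)$ and $\tau(B(x,r))\ge1$, then
\[
\tau(B(x,r/\theta))<\tau(B(x,r)).
\]
\end{lemma}

\begin{proof}
Choose $\eta_0>0$ such that $f(B(y,\eta_0))\subset B(0,R)$ for all $y\in J$. By Theorem~\ref{montel}, there exists $\theta\in(0,1)$ such that every $K$-quasiregular $g:B(0,1)\to\cB(0,R)$ maps $B(0,\theta)$ into $B(g(0),\eta_0)$.

Let $m=\tau(B(x,r/\theta))$. We may assume that $m\ge1$. For $0\le j<m$, the mapping $\Phi_j$ omits $V$ on $B(x,r/\theta)$, and so sends $B(x,r)$ into $B(\Phi_j(x),\eta_0)$. Since $\Phi_j(x)\in J$, it follows that $\Phi_{j+1}$ omits $V$ on $B(x,r)$. Hence $\tau(B(x,r))\ge m+1$.
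\end{proof}

In Sections~3 and~4, the attracting cycle enters only through the following estimate.

\begin{lemma}\label{harnack}
Suppose that $f$ has an attracting cycle. Then there exist $\kappa\in(0,1)$ and $N\in\N$ with the following property. If $\Phi$ is admissible, $B(z,r)\subset B(0,2)\setminus X$ and $\tau(z)<\infty$, then $\tau(z')\le\tau(z)+N$ whenever $|z'-z|\le\kappa r$.
\end{lemma}

\begin{proof}
Let $V'$ be a compact neighbourhood of $\overline V$ in the basin. The open sets $f^{-j}(V)$ cover $V'$, so every point of $V'$ enters $V$ within a fixed number $N$ of steps. The mapping $\Phi_{\tau(z)}$ omits $J$ on $B(z,r)$ and sends $z$ into $V$. By Theorem~\ref{montel}, it sends $\cB(z,\kappa r)$ into $V'$ for a fixed small $\kappa$.
\end{proof}

\subsection{Conical balls}

Let $\cG$ be the family of $K$-quasiregular mappings $g:B(0,2)\to S^n$ such that
\begin{enumerate}
\item[(a)] $g(0)\in J$, and $g(\cB(0,3/2))$ meets $\overline V$;
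\item[(b)] $g$ omits $V$ on $B(0,1)$;
\item[(c)] for each $w\in B(0,2)$, the mapping $g$ omits either $J$ or $V$ on $B(w,1/4)\cap B(0,2)$.
\end{enumerate}
By (c), Theorem~\ref{montel} and a diagonal argument, $\cG$ is normal. By (a), no limit function is constant, and so none is constant on $\cB(0,1/3)$. We may therefore fix $\delta>0$ such that
\begin{equation}\label{delta}
\diam g(\cB(0,1/3))>\delta\qquad\text{for all }g\in\cG.
\end{equation}

\begin{definition}
Let $\Phi$ be admissible. A closed ball $B$ centred on $X$, with $2B\subset B(0,2)$, is \emph{conical} for $\Phi$ if there exists $j\ge0$ such that
\begin{equation}\label{conical}
\Phi_j(2B)\subset B(0,2R)\qquad\text{and}\qquad\diam\Phi_j(B)>\delta.
\end{equation}
\end{definition}

Any ball centred on $X$ has a conical ball nearby. The conical ball may be much smaller, but we keep control of the escape time.

\begin{lemma}\label{select}
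Let $\Phi$ be admissible, $x\in X$ and $B(x,6r)\subset B(0,2)$. Then there is a conical ball $\cB(x',r')\subset B(x,5r)$ with $r'\le r$ and
\[
\tau(B(x',4r'))\le\tau(B(x,r)).
\]
\end{lemma}

\begin{proof}
Put $j=\tau(B(x,r))$ and let $\rho(z)$ be the distance from $z$ to $\{\tau\le j\}$. Then $\rho$ is continuous, is positive on $X$, and satisfies $\rho(x)<r$. Start with $x'=x$. If there is a point $x''\in X$ with $|x''-x'|\le2\rho(x')$ and $\rho(x'')<\rho(x')/2$, replace $x'$ by $x''$ and repeat. The total displacement is less than $4r$. Since $\rho$ has a positive lower bound on $X\cap\cB(x,4r)$, the process stops. Writing $\rho_0=\rho(x')<r$ for the final value, we have
\begin{equation}\label{zal}
\rho\ge\rho_0/2\quad\text{on }X\cap\cB(x',2\rho_0).
\end{equation}

Choose $z\in B(x',4\rho_0/3)$ with $i=\tau(z)\le j$, and set $g(w)=\Phi_i(x'+\rho_0w)$ for $w\in B(0,2)$. Then (a) and (b) hold. If $g(w')\in J$ for some $w'\in B(w,1/4)\cap B(0,2)$, then (\ref{zal}) shows that $g$ omits $V$ on $B(w',1/2)\cap B(0,2)$. This gives (c), so $g\in\cG$. By (b) and (\ref{delta}), the ball $\cB(x',r')$ with $r'=\rho_0/3$ is conical. Finally, $z\in B(x',4r')$.
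\end{proof}

Let $\cP$ be the family of admissible mappings $\Phi$ such that
\[
\Phi(0)\in J,\qquad \Phi(B(0,2))\subset\cB(0,2R),\qquad\diam\Phi(\cB(0,1))\ge\delta.
\]
By Theorem~\ref{montel}, $\cP$ is compact in the topology of locally uniform convergence. We shall use two further properties.

\emph{Rescaling.} If $B=\cB(x,r)$ is conical for an admissible $\Phi$, and $j$ is as in (\ref{conical}), then $w\mapsto\Phi_j(x+rw)$ belongs to $\cP$. The similarity $w\mapsto x+rw$ takes the conical balls of this mapping to conical balls of $\Phi$.

\emph{Stability.} If $\Phi^{(l)}\to\Phi$ in $\cP$ and $\cB(x,r)$ is conical for $\Phi$, then there are points $x_l\to x$ such that $\cB(x_l,r)$ is conical for $\Phi^{(l)}$ when $l$ is large. Indeed, Hurwitz's theorem provides points $x_l\to x$ with $\Phi^{(l)}(x_l)=\Phi(x)\in J$, and the conditions (\ref{conical}) are open.

\section{Proof of Theorem \ref{dich}}

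Let $f$ and $k$ be as in Theorem~\ref{dich}, and suppose that (ii) fails. We first show that every conical ball has an antenna pointing out of any given $k$-plane.

\begin{lemma}\label{antenna}
There exists $\eta>0$ such that, for every $\Phi\in\cP$ and every affine $k$-plane $L$, there is a conical ball $B\subset B(0,1)$ with $r(B)>\eta$ and $\dist(B,L)>\eta$.
\end{lemma}

\begin{proof}
Suppose that $X\cap B(0,1)\subset L$ for some $\Phi\in\cP$ and some $L$. By (\ref{dimX}), this set has an interior point relative to $L$. Hence there is an open ball $B'\subset B(0,1)$ centred on $L$ with $X\cap B'=L\cap B'$. By Lemma~\ref{blowup}, some $\Phi_j$ maps $X\cap B'$ onto $J$. Then (ii) holds with $\Psi=\Phi_j|_{B'}$, contrary to our assumption.

So for each pair $(\Phi,L)$ there is a point of $X\cap B(0,1)$ outside $L$, and Lemma~\ref{select} gives a conical ball in $B(0,1)$ disjoint from $L$. The uniform constant follows from stability, together with the compactness of $\cP$ and of the set of $k$-planes that meet $\cB(0,2)$. A plane that misses $\cB(0,2)$ is at distance at least $1$ from $B(0,1)$.
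\end{proof}

By a \emph{packing} for $\Phi$ we mean a finite disjoint family of conical balls contained in $B(0,1)$. Its \emph{weight} is the sum of the $k$th powers of the radii. The heart of the proof is the following statement.

\begin{lemma}\label{packing}
Every $\Phi\in\cP$ has packings of arbitrarily large weight.
\end{lemma}

In Sections~4.1--4.3 we fix $\Phi\in\cP$, assume that the weights of its packings are bounded, and derive a contradiction. For $\eps>0$, let $\cA_\eps$ be the set of $(n-k)$-planes that miss $2B$ for every conical ball $B\subset B(0,1)$ with $r(B)\le\eps$.

\subsection{Most planes avoid the small conical balls}

\begin{lemma}\label{avoid}
Almost every $(n-k)$-plane belongs to $\cA_\eps$ for some $\eps>0$.
\end{lemma}

\begin{proof}
Let $S(\eps)$ be the supremum of the weights of packings with radii at most $\eps$, and let $S_0<\infty$ be its limit as $\eps\to0$. Choose $\eps_l$ decreasing to $0$ with $S(\eps_l)<S_0+2^{-l}$. Choose a packing $\mathcal F_l$ with radii at most $\eps_l$ and weight greater than $S_0-2^{-l}$, and let $U_l$ be the union of its balls. Then
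\begin{equation}\label{small}
\text{every packing with radii at most $\eps_l$ that misses $U_l$ has weight less than $2^{1-l}$.}
\end{equation}
The compact sets $E_p=\bigcap_{l\ge p}U_l$ satisfy $\cH^k(E_p)<\infty$.

We claim that Theorem~\ref{BF} applies to $E_p$. If not, there is a compact set $\Gamma'\subset E_p$ with $\cH^k(\Gamma')>0$ that lies in a $k$-dimensional $C^1$ submanifold. For all large $l$, the balls of $\mathcal F_l$ that meet $\Gamma'$ cover it, and so have total weight at least some constant $c>0$. Moreover, for each such ball $B$, the set $\Gamma'\cap B$ lies within distance $\eta r(B)$ of a tangent $k$-plane. By rescaling and Lemma~\ref{antenna}, $B$ contains a conical ball of radius greater than $\eta r(B)$ that misses $\Gamma'$. These balls form a packing of weight at least $\eta^kc$. It lies within distance $2\eps_l$ of $\Gamma'$, but at a positive distance from $\Gamma'$. Along a sufficiently sparse sequence of values of $l$, these packings are disjoint from one another. Their finite unions have unbounded weight, which proves the claim.

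Let $\mathcal N_l$ be the set of planes that meet $2B$ for some conical ball $B\subset B(0,1)$ with $r(B)\le\eps_l$ and $B\cap U_l=\emptyset$. Apply Lemma~\ref{cover} to these balls. Each plane in $\mathcal N_l$ meets $7B_i$ for one of the selected balls $B_i$. By (\ref{small}), the outer measure of $\mathcal N_l$ is at most $7^kc_k2^{1-l}$. By the Borel--Cantelli lemma and the claim, for almost every plane $P$ there exists $p$ such that $P\notin\mathcal N_l$ for $l\ge p$, and $P\cap E_p=\emptyset$.

Suppose that such a plane $P$ lies in no $\cA_\eps$. Then there are conical balls in $B(0,1)$ whose doubles meet $P$ and whose radii tend to $0$. We may assume that they converge to a point $y\in P$. For each $l\ge p$, all but finitely many of them meet the compact set $U_l$, because $P\notin\mathcal N_l$. Hence $y\in E_p$, which is impossible.
\end{proof}

\subsection{Chains of conical balls}

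Fix $\eps\in(0,1/11)$. Apply Lemma~\ref{cover} to the family of all conical balls in $B(0,1)$ of radius at most $\eps$. We obtain disjoint balls $B_i=\cB(x_i,r_i)$ with
\begin{equation}\label{sum}
\sum_i r_i^k<\infty.
\end{equation}
To each of them we attach the integer
\[
j_i=\tau(B(x_i,11r_i)).
\]
If $\cB(x',r')$ meets $B_i$ and $r'\le2r_i$, then $B(x',4r')\subset B(x_i,11r_i)$. Lemma~\ref{select} therefore has the following consequence. Whenever $x\in X$, $r\le\eps$ and $B(x,6r)\subset B(0,1)$, there exists $i$ such that
\begin{equation}\label{near}
\dist(x,B_i)<5r\qquad\text{and}\qquad j_i\le\tau(B(x,r)).
\end{equation}

\begin{lemma}\label{chain}
There exist $C_0,s_0>0$ with the following property. Let $y\in X\cap\cB(0,1/2)$ and $0<s\le s_0$, and suppose that $B(y,s)$ meets a plane in $\cA_\eps$. Then there is a finite set of indices $I(y,s)$ such that
\begin{enumerate}
\item[(a)] $|x_i-y|\le C_0s$ and $r_i\le C_0s$ for all $i\in I(y,s)$;
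\item[(b)] the integers $j_i$, for $i\in I(y,s)$, are distinct and satisfy $1\le j_i\le\tau(B(y,s))$;
\item[(c)] $\sum_{i\in I(y,s)}r_i\ge s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some point of $B(y,s)$ lies outside every ball $2B_i$. Hence
\begin{equation}\label{ri}
r_i\le\dist(y,B_i)+s\qquad\text{for every }i.
\end{equation}
Put $A=1+55/\theta$, $C_0=11+2A$ and $C_1=C_0(1+66/\theta)$. Choose $s_0$ so that $C_1s_0<\eps$, and so that $\tau\ge1$ at all points within distance $C_1s_0$ of the compact set $X\cap\cB(0,1/2)$. All the balls used below lie in $B(y,C_1s)\subset B(0,1)$.

By (\ref{near}), there exists $i_1$ with $\dist(y,B_{i_1})<5s$ and $j_{i_1}\le\tau(B(y,s))$. Suppose that $i_1,\dots,i_m$ have been chosen with $j_{i_1}>\dots>j_{i_m}$ and
\begin{equation}\label{ind}
\sum_{l<m}r_{i_l}<s,\qquad \dist(y,B_{i_m})\le5s+A\sum_{l<m}r_{i_l}.
\end{equation}
By (\ref{ri}), we have $r_{i_m}\le(6+A)s$ and $|x_{i_m}-y|\le C_0s$. Thus (a) holds for $i_m$, and $j_{i_m}\ge1$.

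If $\sum_{l\le m}r_{i_l}\ge s$, then we stop. Otherwise, Lemma~\ref{theta} gives
\[
\tau(B(x_{i_m},11r_{i_m}/\theta))<j_{i_m}.
\]
By (\ref{near}), there is an index $i_{m+1}$ with $j_{i_{m+1}}<j_{i_m}$ and $\dist(x_{i_m},B_{i_{m+1}})<55r_{i_m}/\theta$. Then (\ref{ind}) holds with $m+1$ in place of $m$. The $j_{i_m}$ are decreasing positive integers, so the process must stop, and we take $I(y,s)$ to be the set of chosen indices.
\end{proof}

From now on, $s$ runs over the integer powers of $2$ that do not exceed $s_0$. Let $Y(s)$ be a maximal $s/2$-separated subset of $X\cap\cB(0,1/2)$. Let $Y'(s)$ consist of those $y\in Y(s)$ for which $B(y,s)$ meets a plane in $\cA_\eps$. By Lemma~\ref{chain}(a), there is a constant $C_2$ such that, for each $s$ and $i$,
\begin{equation}\label{overlap}
\#\{y\in Y'(s):i\in I(y,s)\}\le C_2.
\end{equation}

\subsection{Proof of Lemma \ref{packing}}

Suppose first that $k=1$. By Lemma~\ref{chain}, (\ref{overlap}) and (\ref{sum}),
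\[
s\,\#Y'(s)\le C_2\sum_{i:\,r_i\le C_0s}r_i\to0\qquad\text{as }s\to0.
\]
A hyperplane in $\cA_\eps$ that meets $X\cap B(0,1/2)$ must meet $B(y,s)$ for some $y\in Y'(s)$. Such hyperplanes therefore form a null set. Letting $\eps\to0$ along a sequence and using Lemma~\ref{avoid}, we find that almost every hyperplane misses $X\cap B(0,1/2)$. This contradicts (\ref{dimX}) and Lemma~\ref{fed}.

Now let $k=2$, so that $n\ge3$ and $f$ has an attracting cycle. For $y\in Y'(s)$, write $T(y,s)=\tau(B(y,s))\ge1$.

\begin{lemma}\label{finite}
We have
\[
\sum_s\sum_{y\in Y'(s)}\frac{s^2}{T(y,s)}<\infty.
\]
\end{lemma}

\begin{proof}
Fix $s$ and $y\in Y'(s)$, and put $T=T(y,s)$. Let $I'$ be the set of $i\in I(y,s)$ for which $r_i\ge s/(4\sqrt{j_iT})$. By Lemma~\ref{chain}(b), the remaining radii have sum at most
\[
\frac{s}{4\sqrt T}\sum_{j=1}^T\frac1{\sqrt j}\le\frac s2.
\]
Hence $\sum_{i\in I'}r_i\ge s/2$. For $i\in I'$ we have both $1/T\le16j_ir_i^2/s^2$ and $1/T\le1/j_i$. Therefore
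\[
\frac{s^2}{T}\le2\sum_{i\in I'}\frac{r_is}{T}\le32\sum_{i\in I'}r_i^2\min\left\{\frac{j_ir_i}{s},\frac{s}{j_ir_i}\right\}.
\]
For each fixed $i$, the sum of this minimum over all powers $s$ of $2$ is at most $4$. By (\ref{overlap}), the series in the lemma is at most $128\,C_2\sum_ir_i^2$, which is finite by (\ref{sum}).
\end{proof}

For an $(n-2)$-plane $P$, define
\[
h(P)=\sum_s\ \sum_{\substack{y\in Y'(s)\\ P\cap B(y,s)\ne\emptyset}}\frac1{T(y,s)}.
\]
Lemma~\ref{finite} says that $h$ is $\lambda$-integrable, so $h(P)<\infty$ for almost every $P$. Let
\[
\Omega=\{z\in B(0,1/2):\tau(z)<\infty\},\qquad Z=B(0,1/2)\setminus\Omega.
\]
Then $\Omega$ is open and non-empty, and $X\cap B(0,1/2)\subset Z$.

\begin{lemma}\label{infinite}
If $P\in\cA_\eps$ meets both $\Omega$ and $Z$, then $h(P)=\infty$.
\end{lemma}

\begin{proof}
Take $z_0\in P\cap\Omega$ and $p\in P\cap Z$. Given a point $z_l\in\Omega$ on the segment $[z_0,p]$, put $d_l=\dist(z_l,X)$. Since $0\in X$, we have $0<d_l<1/2$. By Lemma~\ref{harnack}, $\tau$ is finite on $\cB(z_l,\kappa d_l)$, so this ball does not contain $p$. Let $z_{l+1}$ be the point of $[z_l,p]$ at distance $\kappa d_l$ from $z_l$. This defines an infinite sequence in $P\cap\Omega$ with
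\[
\tau(z_l)\le\tau(z_0)+Nl.
\]
As $\sum d_l<\infty$, the sequence converges to a point of $X\cap B(0,1/2)$.

For large $l$, the points of $X$ nearest to $z_l$ lie in $B(0,1/2)$. Let $s_l$ be the power of $2$ with $s_l/4\le d_l<s_l/2$. Then $z_l\in B(y_l,s_l)$ for some $y_l\in Y(s_l)$. It follows that $y_l\in Y'(s_l)$ and
\[
T(y_l,s_l)\le\tau(z_0)+Nl.
\]
The points $z_l$ advance along a line, and $|z_{l+1}-z_l|\ge\kappa s_l/4$. So a given pair $(y,s)$ equals $(y_l,s_l)$ for at most $1+8/\kappa$ values of $l$. Since $\sum_l1/(\tau(z_0)+Nl)$ diverges, we conclude that $h(P)=\infty$.
\end{proof}

Thus the planes in $\cA_\eps$ that meet both $\Omega$ and $Z$ form a null set. This holds for every small $\eps$. By Lemma~\ref{avoid}, almost no plane meets both $\Omega$ and $Z$. We show that this is false.

If $Z$ has Lebesgue measure zero, then by Fubini's theorem almost every plane that meets $B(0,1/2)$ meets $\Omega$. The planes that meet $X\cap B(0,1/2)\subset Z$ do not form a null set, by (\ref{dimX}) and Lemma~\ref{fed}, so we have a contradiction.

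If $Z$ has positive measure, choose a ball $B(q,2\sigma)\subset\Omega$ and a point $p$ such that $Z\cap B(p,\sigma)$ has positive measure. Since $n\ge3$, the two-dimensional subspaces $L$ with $|\pi_L(p-q)|<\sigma$ form a non-empty open set. For each of them, $\pi_L(Z\cap B(p,\sigma))$ has positive area and lies in $\pi_L(\Omega)$. This is again a contradiction, and Lemma~\ref{packing} is proved.

\subsection{Completion of the proof}

By Lemma~\ref{packing}, each $\Phi\in\cP$ has a packing of weight at least $2$. By stability, all mappings in $\cP$ near $\Phi$ have packings with the same radii. As $\cP$ is compact, there are constants $0<a\le b<1$ such that every $\Phi\in\cP$ has a packing of weight at least $2$ with all radii in $[a,b]$. Choose $t>k$ with $a^{t-k}\ge1/2$. By rescaling, every conical ball $B$ of an admissible mapping contains finitely many disjoint conical balls $B'$, its children, such that
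\begin{equation}\label{children}
a\le\frac{r(B')}{r(B)}\le b\qquad\text{and}\qquad\sum_{B'}r(B')^t\ge r(B)^t.
\end{equation}

Let $W$ be an open set that meets $J$. Choose a sense-preserving similarity $\Phi$ with $\Phi(0)\in J$ and $\Phi(B(0,2))\subset W$. It is admissible, and has a conical ball $B_0$ by Lemma~\ref{select}. Taking children repeatedly, we obtain a nested system of balls centred on $X$, whose limit set lies in $X$. Give $B_0$ the mass $r(B_0)^t$, and divide the mass of each ball among its children in proportion to $r(B')^t$. This defines a non-zero measure $\mu$ on $X$. By (\ref{children}), $\mu(B)\le r(B)^t$ for every ball $B$ of the system.

For $0<s<r(B_0)$, the maximal balls of the system with radius at most $s$ are disjoint, cover the limit set, and have radii greater than $as$. Only a bounded number of them can meet a given ball of radius $s$, which therefore has $\mu$-measure at most $Cs^t$. By the mass distribution principle, $\dim_HX\ge t$. Since $\Phi(X)\subset J\cap W$, alternative (i) holds. This proves Theorem~\ref{dich}.

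\section{Properties of the exceptional Julia sets}

\subsection{Topological type}

We continue to write $J=J(f)$.

\begin{lemma}\label{manifold}
Suppose that alternative (ii) of Theorem~\ref{dich} holds. If $k=1$, then $J$ is an arc or a Jordan curve. If $k=2$, then $J$ is a compact connected surface, possibly with boundary.
\end{lemma}

\begin{proof}
Since $D=\Psi^{-1}(J)$, the surjection $\Psi:D\to J$ is open and has discrete fibres. In particular, $J$ is a continuum.

If $k=1$, then the images of short open intervals in $D$ form a base for $J$, and each has at most two boundary points. A continuum with such a base is an arc or a Jordan curve \cite[Proposition 9.5]{N}.

If $k=2$, we apply Whyburn's theorem \cite[Chapter X, Section 4]{W}. It states that the image of a $2$-manifold under a continuous open mapping with totally disconnected fibres is a $2$-manifold, possibly with boundary.
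\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume that $J\ne S^n$ and that $J$ is not totally disconnected. Then $\dim_TJ\ge1$, and we apply Theorem~\ref{dich} and Lemma~\ref{manifold} with $k=1$.
\end{proof}

An attracting cycle restricts the topology further. The homological argument in the next proof is the one used for Jordan curves in \cite{FM}.

\begin{lemma}\label{type}
Let $n\ge3$, and suppose that $f$ has an attracting cycle and that $J$ is a compact connected manifold of dimension one or two, possibly with boundary. Then $J$ is an arc, a disc, a $2$-sphere with $n=3$, or a projective plane with $n\ge4$.
\end{lemma}

\begin{proof}
We use rational coefficients, and \v{C}ech cohomology for compact sets. Let $x_0$ be a point of the cycle, of period $p$. Let $U$ be the component of $F(f)$ containing $x_0$, and put $g=f^p$. Every limit function of $(g^m)$ on $U$ equals $x_0$ near $x_0$, and is therefore constant. So $g^m\to x_0$ locally uniformly on $U$.

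The mapping $g:U\to U$ is proper and has positive degree. By Poincar\'e duality, it induces a surjection on each $H_q(U)$. By Alexander duality, $H_q(U)$ is finite-dimensional. If $q\ge1$, a high iterate of $g$ sends a finite set of generating cycles into a ball contained in $U$. Hence $H_q(U)=0$ for all $q\ge1$.

If $F(f)=U$, then Alexander duality shows that $J$ has the rational cohomology of a point. It is then an arc, a disc or a projective plane, and the last of these does not embed in $S^3$.

Otherwise, Alexander duality shows that $n=3$, that $J$ is a closed orientable surface, and that $F(f)$ has exactly two components $U$ and $U'$. Put $A=S^3\setminus U$ and $A'=S^3\setminus U'$. Then
\[
H^1(A)\cong H_1(U)=0\qquad\text{and}\qquad H^2(A')\cong\widetilde H_0(U')=0.
\]
Since $A\cup A'=S^3$ and $A\cap A'=J$, the Mayer--Vietoris sequence shows that every class in $H^1(J)$ extends to $A'$. All cup products of such classes therefore vanish, and $J$ has genus zero.
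\end{proof}

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{main}]
As $f$ has an attracting cycle, $J\ne S^n$. Theorem~\ref{thm2} follows from Theorem~\ref{dich} with $k=2$ and Lemmas~\ref{manifold} and~\ref{type}.

Now let $n=3$. Since $J$ has empty interior, $\dim_TJ\le2$. If $\dim_TJ=0$, then $\dim_HJ>0$ by \cite[Theorem 1.2]{FN}. If $\dim_TJ=1$, we use Theorem~\ref{thm1}, noting that Lemma~\ref{type} excludes Jordan curves. If $\dim_TJ=2$, we use Theorem~\ref{thm2}.
\end{proof}

\subsection{Further metric properties}

A compact set that separates $S^3$ has topological dimension at least two. A disc or a $2$-sphere has at most two complementary components, so Theorem~\ref{thm2} has the following consequence.

\begin{corollary}
Let $f$ be as in Theorem~\ref{main}. If $F(f)$ has at least three components, then $\dim_HJ(f)>2$.
\end{corollary}

Finally, we remove Jordan curves from Theorem~\ref{thm1} when $n\ge3$. An arc has bounded turning if the diameter of each subarc is at most a fixed multiple of the distance between its endpoints. Fletcher and Martin \cite[Theorem 1.1]{FM} proved that if $n\ge3$ and $J(f)$ is a Jordan curve, then no non-degenerate subarc of $J(f)$ has bounded turning.

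\begin{corollary}\label{curve}
Let $n\ge3$ and let $f:S^n\to S^n$ be a non-injective uniformly quasiregular mapping. Then $J(f)$ is totally disconnected, or is an arc, or satisfies $\dim_HJ(f)>1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{dich}, Lemma~\ref{manifold} and the result just quoted, it suffices to show that alternative (ii) with $k=1$ produces an arc of bounded turning in $J$. We may assume that $\infty\notin J$.

Choose $x_0\in D$ at which the local index of $\Psi$ takes its least value $i_0$ on $D$. Let $U$ be a normal neighbourhood of $x_0$ that is mapped onto a ball; see \cite[Section I.4]{R}. The local indices on each fibre of $\Psi|_U$ add up to $i_0$. As $\Psi^{-1}(J)=D$, each $a\in D\cap U$ is the only preimage of $\Psi(a)$ in $U$.

Fix a ball $B(x_0,4u)\subset U$. Let $a,b\in D\cap B(x_0,u)$ be distinct, and let $c\in[a,b]$. Put $\rho=|\Psi(b)-\Psi(a)|>0$ and $\ell=|\Psi(c)-\Psi(a)|$, and suppose that $\ell>\rho$. By path lifting \cite[Section II.3]{R}, the segment from $\Psi(a)$ to $\Psi(b)$ lifts to a path in $U$ from $a$ to $b$. The ray from $\Psi(c)$ pointing away from $\Psi(a)$ has a lift that starts at $c$ and tends to $\partial U$. These two lifts contain disjoint continua in $B(x_0,4u)$, through $a$ and $c$ respectively, each of diameter at least $|a-b|\ge|a-c|$.

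By the Loewner property of balls \cite[Chapters 8 and 9]{He}, the paths that join these continua in $B(x_0,4u)$ have $n$-modulus at least a constant $c(n)>0$. Their images cross the ring $\{y:\rho<|y-\Psi(a)|<\ell\}$. The $K_O$-inequality \cite[Theorem II.2.4]{R} gives
\[
c(n)\le Ki_0\,\omega_{n-1}\left(\log\frac{\ell}{\rho}\right)^{1-n},
\]
where $\omega_{n-1}$ is the area of the unit sphere. Thus $\ell/\rho$ is bounded independently of $a$, $b$ and $c$. So $\Psi$ maps every closed segment in $D\cap B(x_0,u)$ onto an arc of bounded turning.
\end{proof}

\end{document}
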